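\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Necklace splitting with few neighbors]{Necklace splitting with few neighbors\\ and the binary splitting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

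\begin{abstract}
We determine how few neighbors $k$ thieves can have when they split a necklace with Alon's number of cuts. The answer is an explicit number $D(k)$ between $\log_2 k$ and $2\log_2 k$. A single $D(k)$-regular graph of permitted adjacencies works for all necklaces, and some necklaces force every thief to have $D(k)$ neighbors. It follows that the binary necklace splitting conjecture of Asada et al., proved for powers of two by Joji\'c, Panina, and \v Zivaljevi\'c, is false for every other number of thieves. For a prime number of thieves we characterize the graphs of permitted adjacencies that work for all necklaces.
\end{abstract}

\maketitle

\section{Introduction}

Necklace splitting is one of the basic problems of fair division that are solved by equivariant topology. An open necklace with $q$ kinds of beads is cut into pieces, and these are handed to $k$ thieves so that all of them get the same number of beads of each kind. Goldberg and West~\cite{GW} for $k=2$, and Alon~\cite{Alon} in general, showed that $(k-1)q$ cuts are enough. This number cannot be lowered. Here we ask which pairs of thieves can be kept from receiving consecutive pieces without spending more cuts.

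Call two thieves \emph{neighbors} if they receive consecutive pieces. Call a graph $G$ on the thieves \emph{universal} if every necklace has a fair splitting with at most $(k-1)q$ cuts in which all neighbors are adjacent in~$G$. Asada, Frick, Pisharody, Polevy, Stoner, Tsang, and Wellner~\cite{AFP} proved that the $4$-cycle is universal. They conjectured that any $k\ge4$ thieves can be placed on vertices of a hypercube so that neighbors share an edge, and they verified this for $q=2$. Joji\'c, Panina, and \v Zivaljevi\'c~\cite{JPZ} introduced the problem for general graphs and proved that all hypercubes are universal, which is the conjecture for $k=2^t$. To our knowledge the other cases have remained open. The conjecture was motivated by Ramos' conjecture on hyperplane equipartitions. The recent counterexamples to the latter~\cite{Sob,Frick} are built from Gaussian measures and do not concern necklaces.

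In Section~\ref{sec:upper} we construct sparse universal graphs for all~$k$. Call a symmetric set $S\subseteq(\Z/p)^a\setminus\{0\}$ \emph{rigid} if no nonzero homomorphism to $\Z/p$ can be lifted on $S$ to $\Z/p^2$ so that all relations of length at most four are preserved; see Definition~\ref{def:rigid}. Let $D(k)$ be the sum, over the prime powers $p^a$ exactly dividing~$k$, of the least size of a rigid subset of $(\Z/p)^a$. We show (see Lemma~\ref{lem:D} and Corollary~\ref{cor:upper}):

\begin{thm*}
For every $k\ge2$ there is a universal $D(k)$-regular graph on $k$ vertices, and $\log_2k\le D(k)\le2\log_2k$.
\end{thm*}

Our main result is that this is optimal for every~$k$, and even for each individual thief; see Theorem~\ref{thm:main}:

\begin{thm*}
For every $k\ge 2$ and all sufficiently large $q$ there is a necklace with $q$ kinds of beads such that in every fair splitting with at most $(k-1)q$ cuts each thief has at least $D(k)$ neighbors.
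\end{thm*}

Subgraphs of hypercubes are too sparse to meet this bound unless $k$ is a power of two. This settles the conjecture; see Corollary~\ref{cor:binary}:

\begin{thm*}
The binary necklace splitting conjecture holds for $k$ thieves if and only if $k$ is a power of two. For all other $k$ it fails by a number of cuts that is linear in~$q$, even if hypercubes of any dimension are allowed.
\end{thm*}

For primes we obtain a complete answer; see Theorem~\ref{thm:degree}:

\begin{thm*}
A graph on a prime number $p$ of vertices is universal if and only if it contains a copy of the Cayley graph of $\Z/p$ with respect to a rigid set.
\end{thm*}

For instance, five thieves cannot exclude a single pair, whereas seven thieves can exclude all seven pairs of a $7$-cycle.

Topological methods usually prove only that a fair division exists, since an equivariant map without zeros need not come from measures. Sections~\ref{sec:generic} and~\ref{sec:simulation} provide a converse in our setting: certain equivariant maps can be simulated by long necklaces, and so they must have zeros if $G$ is universal. The layout of the simulation, with an input region, many copies of a gate, and feedback measures that average the outputs, is taken from the PPA-hardness proofs of Filos-Ratsikas and Goldberg~\cite{FG18,FG19} for two thieves. The use of a few additional measures to control many gadgets was also suggested to us by a lower bound of Goldberg and Li~\cite{GL}. Our gate is different from those in~\cite{FG18,FG19}. It is a generic necklace, whose cuts move when it is perturbed. In Section~\ref{sec:lower} we combine the simulation with Quillen's nilpotence theorem to find rigid Cayley graphs in quotients of every universal graph.

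\section{Splitting necklaces along sparse graphs}
\label{sec:upper}

Let $V$ be the set of $k\ge2$ thieves. In a \emph{necklace} the number of beads of each kind is divisible by~$k$. A \emph{splitting of size $n$} consists of $n$ cuts and a \emph{word} $w_0\dots w_n$ that lists the recipients of the pieces from left to right. We assume $w_{j-1}\ne w_j$, since otherwise the cut can be undone. As in~\cite{AFP,JPZ}, pieces may be empty. The thieves $w_{j-1}$ and $w_j$ are neighbors, and we have a \emph{$G$-splitting} if the word is a walk in the graph~$G$. A splitting is \emph{binary} if it is a $G$-splitting for a subgraph $G$ of the hypercube of dimension $\lceil\log_2k\rceil$.

\begin{conj}[{Asada et al.~\cite[Conj.~2.11]{AFP}}]
\label{conj}
For $k\ge4$, every necklace with $q$ kinds of beads has a fair binary splitting of size at most $(k-1)q$.
\end{conj}

We will mostly work with signed measures. A \emph{density with $q$ kinds} is a bounded measurable map $\rho\colon[0,1]\to\R^q$. A splitting of $[0,1]$ with cuts $t_1\le\dots\le t_n$ determines a step function $f\colon[0,1]\to V$, and we denote the splitting by $f$ as well. Let $\alpha\in\R^V$ be the vector of shares $(\frac1k,\dots,\frac1k)$, let $W_V\subseteq\R^V$ be the subspace of vectors with coordinate sum zero, and let $M(t)=\int_0^t\rho$. The splitting is \emph{fair} if the following element of $W_V\otimes\R^q$ vanishes:
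\begin{equation}
\label{eq:tau}
\tau_\rho(f)=\int_0^1(e_{f(t)}-\alpha)\otimes\rho(t)\,dt=\sum_{j=1}^n(e_{w_{j-1}}-e_{w_j})\otimes M(t_j)+(e_{w_n}-\alpha)\otimes M(1).
\end{equation}
Other intervals are identified with $[0,1]$ by rescaling. To restrict a splitting to a subinterval, we keep the cuts in its interior. Splittings of bounded size form a finite union of simplices, one for each word, and this is what we use in all compactness arguments.

\begin{lem}
\label{lem:transfer}
\textup{(a)} For every density $\rho$ with $q$ kinds there is a necklace $N$ with $q+1$ kinds such that, for all graphs $G$ on $V$ and all $n\le(k-1)q$, if $N$ has a fair $G$-splitting of size at most $n+k-1$, then $\rho$ has one of size at most~$n$.

\textup{(b)} A graph $G$ is universal if and only if for all $q$ every density with $q$ kinds has a fair $G$-splitting of size at most $(k-1)q$.
\end{lem}

\begin{proof}
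(a) Extend $\rho$ by zero to $[0,k+1]$, choose $c>\sup|\rho|$, and consider the positive measures with densities $1,c+\rho_1,\dots,c+\rho_q$. A fair splitting of these restricts to a fair splitting of~$\rho$. It gives every thief length more than one, so at least $k-1$ of its cuts lie in $(1,k+1)$. Divide each measure into $k\nu$ intervals of equal mass, and put a bead of the corresponding kind into each interval, at distinct points. Call this necklace~$N_\nu$. A fair splitting of $N_\nu$ of bounded size is fair for the measures up to $O(1/\nu)$. So if infinitely many $N_\nu$ have a fair $G$-splitting of size at most $n+k-1$, then by compactness the measures have one. There are finitely many pairs $(G,n)$, and thus $N=N_\nu$ works for large~$\nu$.

(b) One direction follows from (a). For the other, represent the beads by intervals of equal length. By~\cite[Lemma~2.3]{AFP} the cuts of a fair splitting can be moved out of the beads without changing the word or losing fairness.
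\end{proof}

The next lemma is a variant of Alon's reduction to a prime number of thieves. Applied to single edges, it gives a short proof of the theorem of~\cite{JPZ} that hypercubes are universal.

\begin{lem}
\label{lem:product}
The Cartesian product of two universal graphs is universal.
\end{lem}

\begin{proof}
Let $G_i$ have $k_i$ vertices. Take a fair $G_1$-splitting $f_1$ of $\rho$ of size at most $(k_1-1)q$. The restrictions of $\rho$ to the $k_1$ sets $f_1^{-1}(v)$ form a density with $k_1q$ kinds. Take a fair $G_2$-splitting $f_2$ of it of size at most $(k_2-1)k_1q$. Then $(f_1,f_2)$ is fair for~$\rho$, it has size at most $(k_1k_2-1)q$, and each cut changes one coordinate.
\end{proof}

\begin{defn}
\label{def:rigid}
Let $E=(\Z/p)^a$ with $p$ prime and $a\ge1$, and let $S=-S\subseteq E\setminus\{0\}$. A \emph{short relation} is an identity $s_1+\dots+s_j=0$ with $j\le4$ and $s_i\in S$. A \emph{lift} of a homomorphism $\chi\colon E\to\Z/p$ is a map $\ell\colon S\to\Z/p^2$ that agrees with $\chi$ modulo $p$ and satisfies $\ell(s_1)+\dots+\ell(s_j)=0$ for every short relation. The set $S$ is \emph{rigid} if only $\chi=0$ has a lift. Let $D(p^a)$ be the least size of a rigid subset of~$E$, and let $D(p_1^{a_1}\cdots p_j^{a_j})=D(p_1^{a_1})+\dots+D(p_j^{a_j})$ for distinct primes~$p_i$.
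\end{defn}

A rigid set generates $E$, since $\ell=0$ is a lift of any $\chi$ that vanishes on~$S$. The determinant argument below is the one that Bilu, Lev, and Ruzsa~\cite{BLR} use to rectify small subsets of~$\Z/p$.

\begin{lem}
\label{lem:D}
We have $D(k_1k_2)\le D(k_1)+D(k_2)$ and $\log_2k\le D(k)\le2\log_2k$. Moreover, $D(2^t)=t$.
\end{lem}

\begin{proof}
If $S_i$ is rigid in $E_i$, then $(S_1\times\{0\})\cup(\{0\}\times S_2)$ is rigid in $E_1\times E_2$. This gives subadditivity. The set $\{1\}$ is rigid in $\Z/2$ because of the relation $1+1=0$, and rigid sets generate, so $D(2^t)=t$.

Now let $p$ be odd. Let $a_i=\lfloor p/2^i\rfloor$ and $m=\lfloor\log_2p\rfloor$, so that $a_m=1$ and $a_{i-1}-2a_i\in\{0,1\}$. For $S=\{\pm a_1,\dots,\pm a_m\}\subseteq\Z/p$, any lift satisfies $\ell(a_i)=a_i\ell(1)$ by downward induction on~$i$. The short relation $a_1+a_1+1=0$ then gives $p\,\ell(1)=0$, so $\chi=0$. Hence $D(p)\le2\log_2p$, and the upper bound follows by subadditivity.

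Conversely, let $S=\{\pm s_1,\dots,\pm s_m\}$ be rigid in $E=(\Z/p)^a$, with $|S|=2m$. Let $\Lambda\subseteq\Z^m$ be generated by the vectors $z$ with $\sum|z_i|\le4$ and $\sum z_is_i=0$, and let $T$ be the torsion subgroup of $\Z^m/\Lambda$. If $\chi$ vanishes on the image of $T$ in~$E$, then on $\Z^m/\Lambda$ it factors through a free abelian group, and so it has a lift. Thus $T$ maps onto~$E$. The order of $T$ is at most the absolute value of any nonzero minor of maximal size of the matrix of generators of~$\Lambda$. By Hadamard's inequality $p^a\le|T|\le4^m=2^{|S|}$.
\end{proof}

For example, $D(3)=2$, $D(5)=D(7)=4$, and $D(6)=3$.

For a connected graph $H$ let $X_n(H)$ be the space of step functions, up to null sets, that come from $H$-splittings of size at most~$n$. The distance of two functions is the measure of the set where they differ. Related complexes are used in~\cite{JPZ}. The space $X_n(H)$ is a finite cell complex. It has one $j$-cell for each word $w_0\dots w_j$ with consecutive letters distinct and $\sum_i\dist_H(w_{i-1},w_i)\le n$, consisting of the functions that take these values in this order.

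\begin{thm}
\label{thm:rigid}
If $S\subseteq E=(\Z/p)^a$ is rigid, then the Cayley graph $H=\Cay(E,S)$ is universal.
\end{thm}

\begin{proof}
If $p=2$, then $S$ contains a basis, so $H$ contains a spanning hypercube. This is universal by~\cite{GW} and Lemma~\ref{lem:product}.

Let $p$ be odd and $n=(p^a-1)q=2N$. The group $E$ acts freely on $X_n(H)$. Recording the differences of consecutive letters identifies $X_n(H)/E$ with a subcomplex of the bar construction~$BE$, which contains all cells $[s_1|\dots|s_n]$ with $s_i\in S$. If a density $\rho$ has no fair $H$-splitting of size at most~$n$, then $\tau_\rho$ is an equivariant map on $X_n(H)$ without zeros. So the Euler class of $W_E\otimes\R^q$ vanishes on $X_n(H)/E$. Modulo $p$ this class is a product of Bocksteins $\beta\chi$ of nonzero homomorphisms $\chi\colon E\to\Z/p$, as in the usual proofs of the topological Tverberg theorem; see~\cite{Vol}. It is therefore a nonzero form of degree $N$ in $\beta\chi_1,\dots,\beta\chi_a$, where the $\chi_i$ are the coordinates. We show that no such form vanishes on $X_n(H)/E$.

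Let $\tilde\chi(g)\in\{0,\dots,p-1\}$ represent $\chi(g)$. The class $\beta\chi$ is represented by the symmetric integral cocycle
\[
y_\chi[g|h]=\tfrac1p\big(\tilde\chi(g)+\tilde\chi(h)-\tilde\chi(g+h)\big).
\]
Suppose that it vanishes modulo $p$ in the cohomology of $X_2(H)/E$. Then there is $u\colon E\to\Z$ with $u(0)=0$ and $y_\chi[s|s']\equiv u(s)+u(s')-u(s+s')$ for all $s,s'\in S$. The map $\ell=\tilde\chi-pu$ to $\Z/p^2$ satisfies $\ell(0)=0$ and $\ell(s)+\ell(s')=\ell(s+s')$. So $\ell(-s)=-\ell(s)$. The other short relations can be written as $s_1+s_2=-s_3$ or $s_1+s_2=-s_3-s_4$, so $\ell$ is a lift, and $\chi=0$. Thus the cocycles $y_i=y_{\chi_i}$ are linearly independent in $H^2(X_2(H)/E;\Z/p)$. Hence there are integral combinations $z_1,\dots,z_a$ of cells $[s|s']$ with $s,s'\in S$ such that $\partial z_j\equiv0$ and $y_i(z_j)\equiv\delta_{ij}$ modulo~$p$.

The normalized chain complex of $BE$ is a graded commutative differential algebra under the shuffle product. The $j$-th power of an integral chain of degree two is divisible by~$j!$; see~\cite[Ch.~V]{Brown} for these classical facts. For $\nu_1+\dots+\nu_a=N$ consider the integral chain
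\[
z^{(\nu)}=\frac{z_1^{\nu_1}\cdots z_a^{\nu_a}}{\nu_1!\cdots\nu_a!}.
\]
All entries of its cells lie in~$S$, and by the Leibniz rule it is a cycle modulo~$p$. A cup product $y_{i_1}\cdots y_{i_N}$ is evaluated on a cell by grouping the entries into consecutive pairs. Consider a shuffle of $N$ cells of dimension two in which some pair has entries from different cells. Swapping the entries of the first such pair reverses the sign of the shuffle and, by symmetry of the~$y_i$, preserves the value. So these shuffles cancel, and
\[
(y_{i_1}\cdots y_{i_N})(z^{(\nu)})=\sum y_{i_1}(z_{j_1})\cdots y_{i_N}(z_{j_N}),
\]
where the sum is over all sequences $(j_1,\dots,j_N)$ in which each $j$ occurs $\nu_j$ times. Modulo $p$ this is $1$ for the monomial $y_1^{\nu_1}\cdots y_a^{\nu_a}$ and $0$ for all others. So the monomials of degree $N$ are linearly independent on $X_n(H)/E$.
\end{proof}

Together with Lemma~\ref{lem:product} this gives:

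\begin{cor}
\label{cor:upper}
For every $k\ge2$ there is a universal $D(k)$-regular graph on $k$ vertices.
\end{cor}

\section{Generic densities and tight partitions}
\label{sec:generic}

A cut \emph{crosses} a partition $\cP$ of $V$ if its two thieves lie in different parts. Keeping only these cuts turns a splitting $f$ into a splitting $f/\cP$ among the parts. We call the set $A$ of parts a \emph{weighted set}, and we give $P\in A$ the share $\alpha_P=|P|/k$. With these shares~\eqref{eq:tau} defines $\tau_\rho(f)\in W_A\otimes\R^q$ for splittings among~$A$, and quotients of fair splittings are fair.

Fix the number $q$ of kinds. A partition $\cQ$ of $A$ is \emph{tight} for a splitting $f$ if at most $(|\cQ|-1)q$ cuts cross it. A fair splitting is \emph{optimal} if its size is at most $(|A|-1)q$, that is, if the partition into singletons is tight. A cut is \emph{fine} if it crosses no tight partition other than the one into singletons. We identify functionals on $W_A\otimes\R^q$ with linear maps $W_A\to\R^q$.

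\begin{lem}
\label{lem:generic}
Every continuous density is a uniform limit of polynomial densities $\rho$ with $\int\rho\ne0$ that have the following properties for each weighted set~$A$. Here $m=|A|$ and $n=(m-1)q$.
\begin{enumerate}
\item[(G1)] The step function of every fair splitting has at least $n$ jumps. In particular, optimal splittings have cuts $0<t_1<\dots<t_n<1$.
\item[(G2)] For every optimal splitting the vectors $\partial_j=(e_{w_{j-1}}-e_{w_j})\otimes\rho(t_j)$ form a basis of $W_A\otimes\R^q$. We denote the dual basis by $\lambda_1,\dots,\lambda_n$.
\item[(G3)] If $q\ge m$ and the $j$-th cut is fine, then $\lambda_j\colon W_A\to\R^q$ is injective.
\item[(G4)] If $f$ and $g$ are optimal and $g$ has a cut at the position of a fine cut of~$f$, then $g=\sigma f$ for a permutation $\sigma$ of~$A$.
\end{enumerate}
\end{lem}

We call such densities \emph{generic}. The $\partial_j$ are the partial derivatives of~\eqref{eq:tau}, so by (G1), (G2), and compactness a generic density has finitely many optimal splittings.

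\begin{proof}
Consider the space of polynomial curves $M$ with $M(0)=0$ and degree at most some fixed number larger than~$4kq$. We show that $\rho=M'$ is generic for almost every~$M$. The value $M(1)$ and the values of $M$ and $M'$ at up to $2(k-1)q$ distinct points of $(0,1)$ can be prescribed independently. We repeatedly use the following dimension count. Suppose that each point of a semialgebraic parameter set imposes at least $c$ independent linear conditions on~$M$, depending semialgebraically on the point. If the parameter set has dimension less than~$c$, then almost every $M$ satisfies these conditions for no parameter. We apply this to finitely many words and pairs of words. We may assume $M(1)\ne0$, so that in a fair splitting every member of $A$ gets positive length.

(G1) If a step function takes all values, then the vectors $e_{w_{j-1}}-e_{w_j}$ span~$W_A$. So fairness imposes $n$ independent conditions on the values of~$M$. The parameters are the positions of the jumps, and hence there are at least $n$ of them.

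(G2) and (G3) Let $\lambda\colon W_A\to\R^q$ be nonzero. Let $\cQ$ be the partition in which $u$ and $v$ are together if $\lambda(e_u-e_v)=0$, and let $c=|\cQ|$. Then $\lambda$ factors through $W_\cQ$, so for given $\cQ$ it depends on $(c-1)q-1$ parameters up to scaling. The $n$ cut positions are matched by the $n$ fairness conditions. For each cut $i$ that crosses~$\cQ$, the equation $\lambda(\partial_i)=0$ is a further independent condition, on $M'(t_i)$. So it holds for at most $(c-1)q-1$ crossing cuts. By (G1) for $f/\cQ$ there are at least $(c-1)q$ crossing cuts. Thus no nonzero $\lambda$ vanishes on all~$\partial_i$, which is~(G2).

For $\lambda=\lambda_j$ the same count shows that exactly $(c-1)q$ cuts cross~$\cQ$, and that the $j$-th cut is one of them. If this cut is fine, then $c=m$. For $q\ge m$ the noninjective maps depend on at most $(m-1)q-2$ parameters up to scaling, so they cannot vanish on $n-1$ of the~$\partial_i$. This is~(G3).

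(G4) Consider the bipartite graph on two copies of $A$ with edges $(f(t),g(t))$, where $t$ is not a cut of either splitting. Let it have $c$ components. They induce partitions $\cQ$ and $\cQ'$ of $A$ such that $f/\cQ$ and $g/\cQ'$ agree up to renaming. Fairness of both $f$ and $g$ imposes $q\varrho$ independent conditions on the increments of $M$ between consecutive cut positions, where $\varrho$ is the rank of the vectors $(e_{f(t)}-\alpha,e_{g(t)}-\alpha)$ in $W_A\oplus W_A$. A functional that vanishes on these vectors is a pair of functions $\varphi,\psi$ on $A$ of $\alpha$-mean zero with $\varphi(f(t))+\psi(g(t))=0$. Then $\varphi$ is constant on the parts of $\cQ$ and determines~$\psi$. So $\varrho\ge2(m-1)-(c-1)$.

Hence $f$ and $g$ together have at least $2n-(c-1)q$ distinct cut positions, and they share at most $(c-1)q$. The cuts of $f/\cQ$ are shared, and there are at least $(c-1)q$ of them by~(G1). So $\cQ$ is tight for~$f$, and every shared cut crosses it. If a shared cut is fine, then $c=m$ and $g=\sigma f$.
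\end{proof}

A \emph{constraint} is a pair $(G,\cL)$ of a graph on $V$ and a set of partitions of $V$ that includes the partition into singletons. A \emph{$(G,\cL)$-splitting} of a density is a fair $G$-splitting for which all members of $\cL$ are tight. The constraint is \emph{universal} if every density has such a splitting. By Lemma~\ref{lem:transfer}, every universal graph is part of a universal constraint.

To \emph{concatenate} densities, we place them on consecutive intervals and give them disjoint sets of kinds. Suppose that the pieces are generic, with $q_1,q_2,\dots$ kinds. By (G1), a fair splitting of the concatenation has at least $(|\cQ|-1)q_i$ cuts that cross $\cQ$ in the interior of the $i$-th interval, for every partition~$\cQ$. So a $(G,\cL)$-splitting of the concatenation has no cuts at the junctions, and it restricts to a $(G,\cL)$-splitting of each piece.

\begin{lem}
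\label{lem:test}
There is a generic density $\rho_0$ with at least $k$ kinds that has a $(G,\cL)$-splitting only if the constraint $(G,\cL)$ is universal.
\end{lem}

\begin{proof}
For fixed $q$, the densities without a $(G,\cL)$-splitting form an open set in the $L^1$-norm, by compactness. So each of the finitely many constraints that are not universal fails for some generic density. Concatenate these densities, adding further generic ones until there are at least $k$ kinds. All these constraints fail for the concatenation, and hence for a generic density that is close to it in the $L^1$-norm.
\end{proof}

A universal constraint is \emph{extremal} if it ceases to be universal whenever an edge is deleted from $G$ or a partition is added to~$\cL$. Every universal graph has a spanning subgraph that belongs to an extremal constraint. Let $(G,\cL)$ be extremal. Call a $(G,\cL)$-splitting \emph{full} if its word uses every edge of $G$ and no partition outside $\cL$ is tight. By Lemma~\ref{lem:test}, every $(G,\cL)$-splitting of $\rho_0$ is full.

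Fix a full splitting of a generic density, and let $i(U)$ count the cuts whose two thieves lie in the nonempty set $U\subseteq V$. Applying (G1) to the partition into $U$ and singletons gives $i(U)\le(|U|-1)q$. Call $U$ \emph{tight} if equality holds. A partition is tight if and only if all its parts are, so the tight sets depend only on~$\cL$. A tight set induces a connected subgraph of~$G$, since otherwise $i(U)\le(|U|-2)q$. Finally, $i(T\cup U)+i(T\cap U)\ge i(T)+i(U)$ shows that the union of two intersecting tight sets is tight.

\section{Simulating equivariant maps by necklaces}
\label{sec:simulation}

In this section $(G,\cL)$ is an extremal constraint. A \emph{stage} is a pair $(\cP,U)$, where $\cP\in\cL$ and $U$ is a tight union of at least two parts of $\cP$ that is contained in every tight union of at least two parts. We fix a stage and use the following notation.
\begin{itemize}
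\item $A$ is the weighted set of parts of~$\cP$, and $B\subseteq A$ is the set of parts in~$U$. Let $m=|A|$ and $r=|B|$.
\item $G/\cP$ is the graph on $A$ in which two parts are adjacent if an edge of $G$ joins them. Its induced subgraph on $B$ is~$H$, which is connected.
\item $\Gamma$ is the group of automorphisms of $G/\cP$ that preserve $B$ and the shares. The subgroup $\Gamma_0$ consists of those that fix every element of $A\setminus B$.
\item We write $\bar f=f/\cP$. A cut of a splitting among $A$ is \emph{inner} if both its thieves are in~$B$.
\end{itemize}
Let $f$ and $g$ be full splittings of a generic density. Then $\bar f$ is optimal. Its inner cuts are fine, because any part of a tight partition of $A$ that is not a singleton contains~$B$. If $\bar g=\sigma\bar f$ for a permutation $\sigma$ of~$A$, then $\sigma\in\Gamma$. Indeed, both splittings use exactly the edges of $G/\cP$, both have $B$ as their smallest tight set with more than one element, and $\sigma$ preserves shares since $\int\rho\ne0$.

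Fix $b\ge1$. Let $X\subseteq X_{(m-1)b}(G/\cP)$ be the set of step functions that come from $G/\cP$-splittings with at most $(m-1)b$ cuts, of which at most $(m-r)b$ are not inner. It is compact and $\Gamma$-invariant. We regard $W_B$ as a subspace of~$W_A$.

\begin{thm}
\label{thm:simulation}
Let $\eta$ be a density with $b$ kinds, and let $\Psi\colon X\to W_B\otimes\R^b$ be continuous and $\Gamma$-equivariant. Then $\tau_\eta+\Psi$ has a zero on~$X$.
\end{thm}

\begin{proof}
Let $\delta>0$. By compactness it suffices to find a point where $|\tau_\eta+\Psi|<3\delta$ in the Euclidean norm.

\smallskip
\emph{Step 1: a polynomial approximation.} The maps $\tau_\phi$, for all densities~$\phi$, separate the points of~$X$. By the Stone--Weierstrass theorem there are a density $\phi$ with $l$ kinds and a polynomial map $F\colon W_A\otimes\R^l\to W_B\otimes\R^b$ such that $|F\circ\tau_\phi-\Psi|<\delta$ on~$X$. Let $\kappa\ge1$ bound the degree of~$F$, and let $K$ be the dimension of the space of forms of degree $\kappa$ on $W_A\otimes\R^l$.

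\smallskip
\emph{Step 2: the gate.} We find a generic density~$\rho$, with $q$ kinds say, all of whose $(G,\cL)$-splittings $f$ are full and have the following property:
\begin{itemize}
\item[($*$)] For each edge of $H$ there are cuts $j_1,\dots,j_K$ of $\bar f$ along this edge such that the map $W_A^K\to\R^q$ given by $(x_1,\dots,x_K)\mapsto\sum_i\lambda_{j_i}(x_i)$ is injective.
\end{itemize}
Let $\rho_1$ be the concatenation of $K$ copies of~$\rho_0$. A $(G,\cL)$-splitting $f$ of $\rho_1$ restricts to a full splitting of each copy, so it is full. The vectors $\partial_j$ of $\bar f$ form a basis, and for a cut in the $i$-th copy $\lambda_j$ takes values in the coordinates of that copy. Choosing one cut along the given edge in each copy, we get $(*)$ from~(G3).

Now take generic densities that converge to $\rho_1$ in the $L^1$-norm, and locally uniformly away from the junctions. Any sequence of $(G,\cL)$-splittings of them has a subsequence with constant word that converges to a $(G,\cL)$-splitting of~$\rho_1$. The limit has no cut at a junction, so the bases $\partial_j$ and their duals converge as well. Fullness depends only on the word, and $(*)$ is an open condition. So any sufficiently late density in the sequence can serve as~$\rho$. Let $\Sigma$ be the finite set of quotients $\bar f$ of its $(G,\cL)$-splittings.

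\smallskip
\emph{Step 3: expressing $F$ through the cuts.} For a linear map $L\colon\R^l\to\R^q$ and $\bar f\in\Sigma$, consider the linear forms $\xi_j=\lambda_j\circ(1\otimes L)$ on $W_A\otimes\R^l$. For cuts as in~$(*)$, the tuple $(\xi_{j_1},\dots,\xi_{j_K})$ runs through all $K$-tuples of linear forms as $L$ varies. The forms of degree $\kappa$ are spanned by powers of linear forms. So for $L$ outside a proper algebraic subset they are spanned by $\xi_{j_1}^\kappa,\dots,\xi_{j_K}^\kappa$. By differentiation, every polynomial of degree at most $\kappa$ is then a sum of polynomials in the individual~$\xi_{j_i}$. Fix an $L$ that achieves this for all $\bar f\in\Sigma$ and all edges of~$H$.

Since $H$ is connected, the vectors $e_u-e_v$ for its edges span~$W_B$. So for each $\bar f\in\Sigma$, with word~$w$, there are smooth functions $g_{\bar f,j}\colon\R\to\R^b$ with
\begin{equation}
\label{eq:ridge}
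F(x)=\sum_{j\text{ inner}}(e_{w_{j-1}}-e_{w_j})\otimes g_{\bar f,j}(\xi_j(x))\qquad\text{for }x\in\tau_\phi(X).
\end{equation}
As $\tau_\phi(X)$ is compact, we may take them to have compact support.

\smallskip
\emph{Step 4: reading the gate.} Call two members of $\Sigma$ equivalent if they differ by an element of~$\Gamma$, and let $\Sigma_0$ be a set of representatives. By (G4), the position of an inner cut of $\bar f\in\Sigma_0$ is not a cut position of any other member of~$\Sigma_0$. For small $\varepsilon>0$ define $\theta\colon[0,1]\to\R^b$ by
\[
\theta(t)=\sum_{\bar f\in\Sigma_0}\ \sum_{j\text{ inner}}g_{\bar f,j}\Big(\frac{t_j(\bar f)-t}{\varepsilon}\Big).
\]
Each summand is supported within $O(\varepsilon)$ of its own cut position, and $\theta(0)=\theta(1)=0$. Suppose that $G$-splittings $h$ and $g$ of $[0,1]$ satisfy
\begin{equation}
\label{eq:gate}
\tau_\rho(g)=-\varepsilon\,(1\otimes L)\,\tau_\phi(h).
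\end{equation}
We claim that the following hold once $\varepsilon$ is small enough, independently of $h$ and~$g$.
\begin{enumerate}
\item[(i)] Every partition $\cQ$ of $V$ is crossed by at least $(|\cQ|-1)q$ cuts of~$g$.
\item[(ii)] If $\bar h\in X$ and all members of $\cL$ are tight for~$g$, then $|\tau_{\theta'}(\bar g)-\Psi(\bar h)|<2\delta$.
\end{enumerate}
The right side of~\eqref{eq:gate} is $O(\varepsilon)$, so (i) follows from (G1) and compactness. In the situation of~(ii), compactness shows that $g$ is close to a $(G,\cL)$-splitting of $\rho$ with the same word. Write the quotient of the latter as $\sigma\bar f$ with $\bar f\in\Sigma_0$ and $\sigma\in\Gamma$. Put $x=\tau_\phi(\sigma^{-1}\bar h)\in\tau_\phi(X)$. Then $\sigma^{-1}\bar g$ is close to~$\bar f$, and $\tau_\rho(\sigma^{-1}\bar g)=-\varepsilon(1\otimes L)x$. By (G2) and the inverse function theorem, the $j$-th cut of $\bar g$ is at
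\[
t_j(\bar f)-\varepsilon\,\xi_j(x)+o(\varepsilon),
\]
uniformly in $h$ and~$g$. At this point $\theta$ equals $g_{\bar f,j}(\xi_j(x))+o(1)$ if the cut is inner, and zero otherwise. Thus~\eqref{eq:tau} and~\eqref{eq:ridge} give $\tau_{\theta'}(\bar g)=\sigma F(x)+o(1)$. Finally, $\sigma F(x)$ is within $\delta$ of $\sigma\Psi(\sigma^{-1}\bar h)=\Psi(\bar h)$. This proves~(ii). We now fix such an~$\varepsilon$.

\smallskip
\emph{Step 5: feedback.} Let $R$ be large, and let $I_0,\dots,I_R$ be consecutive unit intervals. We define a density on their union with $b+Rq$ kinds. The first $b$ kinds have density $\eta$ on $I_0$ and $\theta'/R$ on each of $I_1,\dots,I_R$. For $1\le i\le R$ there are $q$ further kinds, which have density $\varepsilon L\phi$ on~$I_0$, density $\rho$ on~$I_i$, and vanish elsewhere. By universality there is a $(G,\cL)$-splitting. Let $h,g_1,\dots,g_R$ be its restrictions to the intervals. Fairness says that each $g_i$ satisfies~\eqref{eq:gate}, and it implies
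\begin{equation}
\label{eq:feedback}
\tau_\eta(\bar h)+\frac1R\sum_{i=1}^R\tau_{\theta'}(\bar g_i)=0.
\end{equation}
Each $\cQ\in\cL$ is crossed by at most $(|\cQ|-1)(b+Rq)$ cuts in total. By~(i), at most $(|\cQ|-1)b$ cuts of $h$ cross it. Applying this to $\cP$ and to the partition obtained from $\cP$ by merging the parts in~$U$, we get $\bar h\in X$.

The same count shows that each $\cQ\in\cL$ fails to be tight for at most $kb$ of the~$g_i$. So (ii) applies to all but at most $|\cL|kb$ of them. The remaining ones have at most $(k-1)(q+b)$ cuts each, so their terms in~\eqref{eq:feedback} are bounded independently of~$R$. Hence $|\tau_\eta(\bar h)+\Psi(\bar h)|\le2\delta+O(1/R)$, which is less than $3\delta$ for large~$R$.
\end{proof}

We next eliminate the thieves outside~$B$. Let
\[
Y_b(H)=\bigcup_{n_1+\dots+n_b=(r-1)b}X_{n_1}(H)\times\dots\times X_{n_b}(H).
\]
This is a cell complex of dimension $(r-1)b$, on which $\Gamma_0$ acts diagonally.

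\begin{cor}
\label{cor:BU}
For every $b\ge1$, every continuous $\Gamma_0$-equivariant map $Y_b(H)\to W_B\otimes\R^b$ has a zero.
\end{cor}

\begin{proof}
Divide $[0,1]$ into intervals $J_1,\dots,J_b$, and let the $i$-th coordinate of $\eta$ be the indicator function of~$J_i$. For $h\in X$ let $h'$ be obtained by merging $B$ into the single thief~$U$. Let $Z$ be the closed $\Gamma$-invariant set of those $h\in X$ with $\tau_\eta(h)\in W_B\otimes\R^b$. Equivalently, $h'$ is fair for~$\eta$.

For $h\in Z$ the function $h'$ takes all $m-r+1$ values on each~$J_i$, and it has at most $(m-r)b$ jumps. So each value is taken on exactly one subinterval of~$J_i$, of prescribed length. Thus there are finitely many possibilities for~$h'$, and they divide $Z$ into closed and open fibers. The group $\Gamma$ permutes the fibers, and the stabilizer of each is~$\Gamma_0$. The jumps of $h'$ use up all cuts that are not inner, which leaves at most $(r-1)b$ inner cuts. So restricting $h$ to the $b$ subintervals given to~$U$ defines a continuous $\Gamma_0$-equivariant map from each fiber to $Y_b(H)$.

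Suppose that there is a $\Gamma_0$-equivariant map $Y_b(H)\to W_B\otimes\R^b$ without zeros. Pull it back to one fiber in each $\Gamma$-orbit, and extend equivariantly to a map $\Phi\colon Z\to W_B\otimes\R^b$ without zeros. By Tietze's theorem and averaging over~$\Gamma$, the map $\Phi-\tau_\eta$ extends to an equivariant map $\Psi\colon X\to W_B\otimes\R^b$. Any zero of $\tau_\eta+\Psi$ lies in~$Z$, where this map equals~$\Phi$. This contradicts Theorem~\ref{thm:simulation}.
\end{proof}

\section{Lower bounds and the binary splitting conjecture}
\label{sec:lower}

We now determine what Corollary~\ref{cor:BU} says about the graph~$H$. The tool is the following theorem.

\begin{thm}[Quillen~\cite{Quillen}; see also~\cite{QV}]
\label{thm:quillen}
Let $\Pi$ be a finite group and $p$ a prime. A class in $H^*(\Pi;\Z/p)$ that restricts to zero on every elementary abelian $p$-subgroup is nilpotent.
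\end{thm}

It follows that an integral class $\omega$ of positive degree that restricts to zero on all elementary abelian subgroups is nilpotent. Indeed, for each prime $p$ some power of $\omega$ is divisible by~$p$. So some power is divisible by~$|\Pi|$, and $|\Pi|$ annihilates the cohomology in positive degrees.

\begin{thm}
\label{thm:stage}
For every stage of an extremal constraint, $\Gamma_0$ contains an elementary abelian subgroup $E$ that acts freely and transitively on~$B$, and $H\cong\Cay(E,S)$ for a rigid set~$S$.
\end{thm}

\begin{proof}
Write $W=W_B$. Let $C$ be the quotient of $H_1(H;\Z/r)$ by the classes of all triangles and $4$-cycles. Let $\hat H\to H$ be the connected finite covering that corresponds to the kernel of $\pi_1(H)\to C$. All automorphisms of $H$ lift to~$\hat H$. Let $\Pi$ be the group of all lifts of elements of~$\Gamma_0$, so that $\Pi/C=\Gamma_0$. We first show that some elementary abelian subgroup of $\Pi$ is transitive on~$B$.

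Suppose not. Then every elementary abelian subgroup fixes a nonzero vector of~$W$. So the Euler class $\omega\in H^{2r-2}(\Pi;\Z)$ of the complex representation $W^2\cong W\otimes\mathbb{C}$ restricts to zero on all these subgroups, and $\omega^j=0$ for some $j\ge1$. Let $b=2j+2$, $n=(r-1)b$, and $Y=Y_b(H)$. Consider the equivariant map
\[
\tau\colon Y\to W^b,\qquad(h_1,\dots,h_b)\mapsto\Big(\int_0^1\big(e_{h_i(t)}-\tfrac1r\textstyle\sum_{v\in B}e_v\big)\,dt\Big)_{i=1}^b.
\]
Let $Y'\subseteq Y$ be the subcomplex where $h_1$ omits some vertex of~$H$. The first component of $\tau$ has no zero on~$Y'$, and $\Gamma_0$ acts freely outside~$Y'$. The space $W^b\setminus\{0\}$ is homotopy equivalent to $S^{n-1}$, the action preserves its orientation, and $\dim Y=n$. So there is a single obstruction
\[
o\in H^n(Y/\Gamma_0,Y'/\Gamma_0;\Z)
\]
to extending $\tau|_{Y'}$ to an equivariant map without zeros; see~\cite[Sec.~II.3]{tD}. By Corollary~\ref{cor:BU} we have $o\ne0$.

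Define $\hat Y$ like $Y$, but with the first factor $X_{n_1}(H)$ replaced by $X_{n_1}(\hat H)$. Let $\hat Y'$ be the preimage of $Y'$ under the projection $\hat Y\to Y$. The group $\Pi$ acts on~$\hat Y$, freely outside~$\hat Y'$. In a cell of dimension $n$ or $n-1$, the first word is a walk, except for at most one step between vertices at distance two. Triangles and $4$-cycles lift to closed walks in~$\hat H$. Hence vertices at distance two in $\hat H$ project to vertices at distance two in~$H$, and a step of distance two in $H$ has a unique lift of distance two with given starting point. So the projection gives a bijection between the $\Pi$-orbits of cells of $\hat Y\setminus\hat Y'$ and the $\Gamma_0$-orbits of cells of $Y\setminus Y'$ in dimensions $n$ and $n-1$, and it maps these cells homeomorphically. It therefore induces an isomorphism
\[
H^n(Y/\Gamma_0,Y'/\Gamma_0;\Z)\cong H^n(\hat Y/\Pi,\hat Y'/\Pi;\Z)\cong H^n_\Pi(\hat Y,\hat Y';\Z),
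\]
where the last group is Borel cohomology. The image of $o$ is the pullback under $\tau$ of the equivariant Thom class of~$W^b$. Since $\tau$ maps $\hat Y'$ into $(W^2\setminus\{0\})\times W^{2j}$, this pullback is the product of a relative class of degree $2r-2$ with $\omega^j=0$. This contradicts $o\ne0$.

So let $\hat E\subseteq\Pi$ be an elementary abelian $p$-subgroup that is transitive on~$B$. Its image $E\subseteq\Gamma_0$ is abelian and acts faithfully and transitively on~$B$, hence freely. Thus $r=|E|$, and we may identify $H$ with $\Cay(E,S)$ for some~$S$.

Suppose that $\chi\colon E\to\Z/p$ has a lift~$\ell$. Give the directed edge from $x$ to $x+s$ the label~$\ell(s)$. The labels change sign under reversal, and they sum to zero around triangles and $4$-cycles. Around any closed walk their sum lies in $p\Z/p^2$, which is annihilated by~$r$. So the sum is zero around the projection of every closed walk in~$\hat H$. Hence there is a function $\varphi$ from the vertices of $\hat H$ to $\Z/p^2$ whose differences along edges are the labels. The labels are $\hat E$-invariant, so for $g\in\hat E$ the function $\varphi\circ g-\varphi$ is a constant~$c(g)$. The map $c\colon\hat E\to\Z/p^2$ is a homomorphism, and modulo $p$ it is the composition of $\hat E\to E$ with~$\chi$. Since $\hat E$ has exponent~$p$, all values of $c$ are divisible by~$p$. Thus $\chi=0$, and $S$ is rigid.
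\end{proof}

\begin{thm}
\label{thm:degree}
Every universal graph on $k$ vertices has minimum degree at least~$D(k)$. If $k$ is prime, then a graph is universal if and only if it contains a copy of $\Cay(\Z/k,S)$ for a rigid set~$S$.
\end{thm}

\begin{proof}
After passing to a spanning subgraph, we may assume that $G$ belongs to an extremal constraint $(G,\cL)$. Fix a vertex~$v$. We successively refine a partition $\cP\in\cL$, whose part containing $v$ we call~$U$, and we maintain the following property:
\begin{itemize}
\item[($\dagger$)] Every tight set that meets two parts of $\cP$ contains~$U$.
\end{itemize}
This holds for $\cP=\{V\}$. Suppose that it holds for $\cP$ and that $|U|\ge2$. Call a partition $\cC$ of $U$ into at least two tight sets \emph{coarse} if $U$ is the only tight union of two or more of its parts. Every proper tight subset of $U$ lies in a part of some coarse partition, as we see by adding singletons and then merging parts.

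Let $\cC$ be coarse, and let $\cP'$ arise from $\cP$ by replacing $U$ with the parts of~$\cC$. By $(\dagger)$ the pair $(\cP',U)$ is a stage. By Theorem~\ref{thm:stage} its group $\Gamma_0$ is transitive on~$\cC$, so all parts of $\cC$ have the same size. As this holds for all coarse partitions, every proper tight subset of $U$ has at most $|U|/2$ elements.

Let $U'\in\cC$ contain~$v$. We check $(\dagger)$ for $\cP'$ and~$U'$. Let $T$ be tight and meet two parts of~$\cP'$. If $T$ meets two parts of~$\cP$, then $T\supseteq U\supseteq U'$. Otherwise $T\subseteq U$. The union of the parts of $\cC$ that meet $T$ is tight, so $T$ meets all of them. Then $T\cup(U\setminus U')$ is tight and has more than $|U|/2$ elements. Hence it equals~$U$, and again $T\supseteq U'$.

The group $\Gamma_0$ fixes the parts outside $U$ and is transitive on~$\cC$. So every part that is adjacent to $U$ in $G/\cP$ is adjacent to $U'$ in $G/\cP'$. In addition, $U'$ has at least $D(|\cC|)$ neighbors in~$\cC$, by Theorem~\ref{thm:stage}. Thus
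\[
\deg_{G/\cP'}(U')\ge\deg_{G/\cP}(U)+D(|\cC|),\qquad|U'|=|U|/|\cC|.
\]
We repeat this until $U=\{v\}$. The numbers $r_1,r_2,\dots$ of parts in the successive steps have product~$k$, and by Lemma~\ref{lem:D} we get $\deg_G(v)\ge\sum_iD(r_i)\ge D(k)$.

If $k$ is prime, then the first coarse partition consists of singletons. So $G=H$ is the Cayley graph of a rigid subset of $\Z/k$. The converse is Theorem~\ref{thm:rigid}.
\end{proof}

Since $\rho_0$ tests all graphs at once, the bound holds even if the graph may depend on the necklace.

\begin{thm}
\label{thm:main}
For every $k\ge2$ there is a number $q_0$ such that for each $q\ge q_0$ some necklace with $q$ kinds of beads has the following property. Every fair splitting in which some thief has fewer than $D(k)$ neighbors has size at least $(k-1)q+\lfloor q/q_0\rfloor$.
\end{thm}

\begin{proof}
Let $N$ be the necklace that Lemma~\ref{lem:transfer}(a) gives for~$\rho_0$, and let $q_0$ be its number of kinds. By (G1), every fair splitting of $N$ has size at least $(k-1)q_0$. If a fair $G$-splitting attains this size, then $\rho_0$ has an optimal $G$-splitting. So $G$ is universal by Lemmas~\ref{lem:test} and~\ref{lem:transfer}(b), and it has minimum degree at least $D(k)$ by Theorem~\ref{thm:degree}.

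Now line up $\lfloor q/q_0\rfloor$ copies of $N$ with disjoint sets of kinds, and append a block of $k$ beads for each remaining kind. Every block needs $k-1$ cuts in its interior. If some thief has fewer than $D(k)$ neighbors, then every copy of $N$ needs at least $(k-1)q_0+1$ cuts in its interior.
\end{proof}

\begin{cor}
\label{cor:binary}
Conjecture~\ref{conj} holds for $k$ if and only if $k$ is a power of two. For any other $k$ and all $q\ge q_0$, some necklace with $q$ kinds requires at least $(k-1)q+\lfloor q/q_0\rfloor$ cuts whenever the thieves occupy distinct vertices of a hypercube, of any dimension, and neighbors have to share an edge.
\end{cor}

\begin{proof}
The case $k=2^t$ is the theorem of~\cite{JPZ}. A subgraph of a hypercube with minimum degree at least $d$ has at least $2^d$ vertices. This follows by induction on~$d$: split the subgraph along a coordinate that is not constant on it, and note that both halves have minimum degree at least $d-1$. If $k$ is not a power of two, then $2^{D(k)}>k$ by Lemma~\ref{lem:D}. So some thief has fewer than $D(k)$ neighbors, and Theorem~\ref{thm:main} applies.
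\end{proof}

Our proof gives no explicit bound for~$q_0$. For odd $k$ there is a small counterexample, which extends the one given for three thieves in~\cite[Ex.~2.10]{AFP}.

\begin{ex}
Let $k\ge3$ be odd. Consider $k$ red beads, followed by $3$ gray, $k$ green, and $2k-3$ gray beads. The four blocks need $k-1$, $1$, $k-1$, and $k-2$ cuts in their interiors, so a fair splitting of size $3(k-1)$ has exactly these cuts. Suppose that its graph of neighbors is bipartite. The red and the green block are traversed along Hamiltonian paths, and since $k$ is odd both paths begin and end in the larger color class. But the last thief of the red block and the first thief of the green block are separated by a single cut, so they are neighbors. This is a contradiction. Binary splittings exist for $q=2$ by~\cite[Thm.~2.7]{AFP}, so for odd $k$ the conjecture first fails at $q=3$.
\end{ex}

Two questions remain open. We do not know the least $q$ for which Conjecture~\ref{conj} fails when $k$ is even and not a power of two. And for composite $k$ we have determined the least degree of a universal graph, but not the class of all universal graphs.

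\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{AFP}
M.~Asada, F.~Frick, V.~Pisharody, M.~Polevy, D.~Stoner, L.~H. Tsang, and Z.~Wellner, \emph{Fair division and generalizations of Sperner- and KKM-type results}, SIAM J. Discrete Math. \textbf{32} (2018), 591--610. Numbering as in arXiv:1701.04955.

\bibitem{BLR}
Y.~F. Bilu, V.~F. Lev, and I.~Z. Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer, 1982.

\bibitem{tD}
T.~tom Dieck, \emph{Transformation groups}, de Gruyter Studies in Mathematics, vol.~8, de Gruyter, 1987.

\bibitem{FG18}
A.~Filos-Ratsikas and P.~W. Goldberg, \emph{Consensus halving is PPA-complete}, Proc. 50th ACM Symposium on Theory of Computing, 2018, 51--64.

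\bibitem{FG19}
A.~Filos-Ratsikas and P.~W. Goldberg, \emph{The complexity of splitting necklaces and bisecting ham sandwiches}, Proc. 51st ACM Symposium on Theory of Computing, 2019, 638--649.

\bibitem{Frick}
F.~Frick, \emph{Counterexamples to the Ramos conjecture for two hyperplanes}, arXiv:2609.26723 (2026).

\bibitem{GW}
C.~H. Goldberg and D.~B. West, \emph{Bisection of circle colorings}, SIAM J. Algebraic Discrete Methods \textbf{6} (1985), 93--106.

\bibitem{GL}
P.~W. Goldberg and J.~Li, \emph{Consensus division in an arbitrary ratio}, Proc. 14th Innovations in Theoretical Computer Science Conference, 2023.

\bibitem{JPZ}
D.~Joji\'c, G.~Panina, and R.~\v Zivaljevi\'c, \emph{Splitting necklaces, with constraints}, SIAM J. Discrete Math. \textbf{35} (2021), 1268--1286. arXiv:1907.09740.

\bibitem{Quillen}
D.~Quillen, \emph{The spectrum of an equivariant cohomology ring: I}, Ann. of Math. \textbf{94} (1971), 549--572.

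\bibitem{QV}
D.~Quillen and B.~B. Venkov, \emph{Cohomology of finite groups and elementary abelian subgroups}, Topology \textbf{11} (1972), 317--318.

\bibitem{Sob}
P.~Sober\'on, \emph{Four hyperplanes do not always equipartition a mass in $\R^4$}, arXiv:2608.23312 (2026).

\bibitem{Vol}
A.~Yu. Volovikov, \emph{On a topological generalization of the Tverberg theorem}, Math. Notes \textbf{59} (1996), 324--326.

\end{thebibliography}

\end{document}
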